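\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Facts}[Thm]{Facts}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem*{uThm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{uRem}{Remark}

\newcommand{\on}{\mathord{\restriction}}
\newcommand{\forc}{\Vdash}

\begin{document}

\title{Densely ordered degrees of constructibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the constructibility degrees of reals can form a dense linear
order, both with and without the continuum hypothesis. The forcing adds single
bits along a dense order; it is proper and has the Sacks property. A dense
linear order of degrees can never be complete.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Chains of degrees}
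For reals $a,b$ write $a\le_c b$ if $a\in L[b]$. The equivalence classes of
this preorder are the degrees of constructibility, or $c$-degrees. The initial
segment problem asks which orders they can form; see~\cite{Shore} for a survey.

Sacks~\cite{Sacks} obtained the two-element chain, and in the iterated Sacks
model~\cite{BL} the degrees have order type $\omega_2$.
Adamowicz~\cite{Ad} realized every constructible, constructibly countable,
wellfounded upper semilattice with a least element. Groszek and Shore~\cite{GS}
went beyond the wellfounded case, and Groszek~\cite{Gr} made the nonzero
degrees a copy of $\omega_1^*$. Kanovei~\cite{Ka} iterated Sacks forcing along
arbitrary partial orders. Iterating along the rationals does not make the
degrees dense, however, since each Sacks real is minimal over its past. A Cohen
real does give a dense structure, but one that is far from linear~\cite{AS}.

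This leaves the question whether the $c$-degrees can be both linear and dense.
For Turing degrees, Hugill~\cite{Hu} showed that the rational interval
$[0,1]\cap\mathbb Q$ is an initial segment. The same holds for hyperdegrees by
Kjos-Hanssen and Shore~\cite{KHS}, who also show that the set theoretic
analogue of their forcing collapses $\omega_1$. For $c$-degrees the rational
interval is impossible: Lubarsky~\cite{Lu} proved that a countable lattice which
is an initial segment has to be complete. As far as we know, no dense linear
order has been realized before. We prove:

\begin{uThm}
There are cardinal preserving generic extensions of $L$, by proper forcings with
the Sacks property, in which respectively
\begin{enumerate}
\item CH holds, and the $c$-degrees are isomorphic to a dense subset of $[0,1]$
that contains every constructible point of $[0,1]$;
\item $2^{\aleph_0}=\aleph_2$, and the $c$-degrees form a dense linear order
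without a last element.
\end{enumerate}
\end{uThm}

The subset in (1) is determined exactly in Corollary~\ref{cor:interval}. ZFC
proves that it cannot be replaced by all of $[0,1]$.

\subsection*{Iterating bits}
To avoid minimal covers, we use an iteration in which no single step adds
anything: each step chooses one bit. The steps are densely ordered. A condition
leaves a dense set of bits free and computes each of the other bits from
finitely many earlier free ones.

Handling an illfounded iteration by continuous dependence on earlier coordinates
and by fusion is a technique of Groszek~\cite{Gr}, Kanovei~\cite{Ka}, and
Kellner and Shelah~\cite{KS}. Conditions made of terms and strengthened by
substitution occur in~\cite{KS2}. Our Lemma~\ref{lem:sep} is a version of
Sacks' splitting argument, in the form used for iterations in~\cite{Ka}.

The main new ingredient is a canonization theorem: on a suitable condition, a
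continuous function carries exactly the information of the generic sequence up
to a stopping time (a notion we borrow from probability). The stopping time
depends on the generic, so there are degrees at cuts that do not exist in the
ground model.

\subsection*{Annotated contents}
\begin{list}{}{\setlength{\leftmargin}{0.5cm}\addtolength{\leftmargin}{\labelwidth}}
\item[Section~\ref{sec:P}:] For every linear order $J$ we define a forcing $P$,
and prove fusion, properness and continuous reading of reals.
\item[Section~\ref{sec:M}:] The initial parts of the generic generate a strictly
increasing, densely ordered family of models $M_t$.
\item[Section~\ref{sec:stop}:] We prove the canonization theorem. (This does not
use Section~\ref{sec:M}.)
\item[Section~\ref{sec:deg}:] We show that any two reals of the extension are
comparable, and that some $M_t$ lies between any two different degrees.
\item[Section~\ref{sec:gap}:] We show in ZFC that a dense linear interval of
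degrees has gaps. (This is independent of the other sections.)
\end{list}

\section{An iteration of single bits}\label{sec:P}

We work over an arbitrary ground model $V$ of ZFC and fix a nonempty linear
order $J$. The reader may think of $J$ as a single point.

\subsection{Conditions}

\begin{Def}
Let $Q=\mathbb Q\cap(0,1)$, and order $I=J\times Q$ lexicographically.
\begin{itemize}
\item For $u\subseteq J$ we set $I_u=u\times Q$, and $I_j=I_{\{j\}}$.
\item An \emph{interval} is a set $\{j\}\times(Q\cap(a,b))$ with $a,b$ rational
and $0\le a<b\le1$.
\item $S\subseteq I_u$ is \emph{dense in $I_u$} if it meets every interval
contained in $I_u$.
\item For $t\in I$ we set $I_{<t}=\{i\in I: i<t\}$. If $x$ is a function on a
subset of $I$, then $x\on t$ is its restriction to the points below $t$.
\item Let $A,B\subseteq I$. A map $f:2^A\to2^B$ is \emph{causal} if for each
$i\in B$ the value $f(z)(i)$ depends only on finitely many $z(s)$, all with
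$s\le i$.
\end{itemize}
\end{Def}

A composition of causal maps is causal. If $f$ is causal and $z\on t=z'\on t$,
then $f(z)\on t=f(z')\on t$.

\begin{Def}(The forcing $P$)
A condition $p$ consists of
\begin{itemize}
\item a countable set $u_p\subseteq J$, the \emph{support},
\item a set $S_p$ dense in $I_{u_p}$, the set of \emph{free} coordinates, and
\item a causal map $f^p:2^{S_p}\to 2^{I_{u_p}}$ such that $f^p(z)\on S_p=z$ for
all $z$.
\end{itemize}
We set $[p]=\{x\in2^I: x\on I_{u_p}=f^p(x\on S_p)\}$. The condition $q$ is
stronger than $p$, written $q\le p$, if $u_q\supseteq u_p$ and
$[q]\subseteq[p]$. By $P_u$ we denote the set of conditions with support
exactly $u$.
\end{Def}

So $[p]$ is defined by countably many equations, each involving finitely many
coordinates. In a larger universe $[p]$ denotes the solution set of the same
equations. The relation $[q]\subseteq[p]$ is absolute.

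\begin{Facts}\label{facts:basic}
\begin{enumerate}
\item If $q\le p$, then $S_q\cap I_{u_p}\subseteq S_p$.
\item The support of $p$ can be enlarged to any countable superset without
changing $[p]$.
\item (Substitution) Let $S\subseteq S_p$ be dense in $I_{u_p}$, and let
$w:2^S\to2^{S_p}$ be causal with $w(z)\on S=z$ for all $z$. Then
$p\circ w=(u_p,S,f^p\circ w)$ is a condition stronger than $p$.
\end{enumerate}
\end{Facts}

\begin{proof}
(1) If $s\in S_q$, then there are two points of $[q]$ that agree below $s$ and
differ at $s$. If $s\in I_{u_p}\setminus S_p$, there are no such points in
$[p]$. For (2), declare all new coordinates free. (3) is immediate.
\end{proof}

\begin{Def}
Let $F\subseteq S_p$ be finite.
\begin{itemize}
\item For $\sigma\in2^F$, we let $p^\sigma=p\circ w$, where $w(z)=z\cup\sigma$
for $z\in2^{S_p\setminus F}$. So $[p^\sigma]=\{x\in[p]:x\on F=\sigma\}$.
\item $q\le_Fp$ means that $q\le p$ and $F\subseteq S_q$.
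\end{itemize}
\end{Def}

If $q\le_Fp$, then $q^\sigma\le p^\sigma$ for all $\sigma\in2^F$.

Given $q$ and a finite $E\subseteq I$, we can enlarge the support and fix
finitely many free coordinates to get $r\le q$ such that $x\on E$ is the same
for all $x\in[r]$. It follows that $\{p^\sigma:\sigma\in2^F\}$ is predense below
$p$. It also follows that a generic filter $G$ determines a function $g\in2^I$:
we let $g(i)=k$ if for some $r\in G$ all $x\in[r]$ satisfy $x(i)=k$. Since each
equation of a condition involves only finitely many coordinates, $g\in[p]$ for
all $p\in G$.

\subsection{Fusion and pure decision}

\begin{Lem}\label{lem:pure}(Pure decision)
Let $F\subseteq S_p$ be finite and $D\subseteq P$ open dense. Then there is a
$q\le_Fp$ such that $q^\sigma\in D$ for all $\sigma\in2^F$. The same holds for
$P_u$ in place of $P$.
\end{Lem}

\begin{proof}
We can treat the finitely many $\sigma$ one after the other. So it is enough to
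show that for each $r\le p^\sigma$ there is a $q\le_Fp$ with $q^\sigma=r$.

We may assume $u_p=u_r$. Then $S_r\subseteq S_p\setminus F$. Define
$w:2^{S_r\cup F}\to2^{S_p}$ by
\[
 w(z)(s)=\begin{cases} z(s)&\text{if }s\in F,\\
 f^r(z\on S_r)(s)&\text{if }s\in S_p\setminus F.\end{cases}
\]
Then $q=p\circ w$ satisfies $q\le_Fp$. If $z\supseteq\sigma$, then
$r\le p^\sigma$ gives $w(z)=f^r(z\on S_r)\on S_p$, and hence
$f^p(w(z))=f^r(z\on S_r)$. So $q^\sigma=r$.
\end{proof}

We say that $(p,F)$ \emph{determines} $i$ if $x(i)$ is a function of $x\on F$
for $x\in[p]$. By pure decision, for all $p,F,i$ there is a $q\le_Fp$ such that
$(q,F)$ determines $i$. If $i\in I_{u_p}$, we can keep the support.

\begin{Lem}\label{lem:fusion}(Fusion)
Let $F_n\subseteq S_{p_n}$ be finite, $F_n\subseteq F_{n+1}$ and
$p_{n+1}\le_{F_n}p_n$ for all $n$. Set $u=\bigcup_nu_{p_n}$ and
$S=\bigcup_nF_n$. Assume that $S$ is dense in $I_u$ and that each $i\in I_u$ is
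determined by some $(p_n,F_n)$. Then there is a $q\in P_u$ such that $S_q=S$ and
$q\le_{F_n}p_n$ for all $n$.
\end{Lem}

\begin{proof}
Given $z\in2^S$ and $i\in I_u$, take $n$ such that $(p_n,F_n)$ determines $i$.
Let $f^q(z)(i)$ be the common value of $x(i)$ for $x\in[p_n^{z\on F_n}]$. This
does not depend on $n$. We can compute this value by applying $f^{p_n}$ to
$z\on F_n$ extended by zeros. So $f^q$ is causal, and $f^q(z)\on S=z$.

Let $x\in[q]$, and consider one equation of $p_n$, involving the finite set $E$
of coordinates. Take $m\ge n$ such that $(p_m,F_m)$ determines all $i\in E$, and
take $y\in[p_m]$ with $y\on F_m=x\on F_m$. Then $y\on E=x\on E$ and
$y\in[p_n]$. So $x$ satisfies the equation.
\end{proof}

\subsection{Properness and continuous reading}

\begin{Thm}\label{thm:proper}
\begin{enumerate}
\item $P$ is proper and has the Sacks property.
\item If $\dot a$ is a name for an element of $2^\omega$, then for densely many
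$q$ there is a continuous $\varphi:2^{I_{u_q}}\to2^\omega$ such that
$q\forc\dot a=\varphi(\dot g\on I_{u_q})$.
\item If CH holds and $J=\omega_2$, then $P$ is $\aleph_2$-cc.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $p_0$ have nonempty support, let $D_n$ ($n\in\omega$) be open dense, and set
$F_0=\emptyset$. At stage $n$ we are given $p_n$ and $F_n$. We pick a point $i_n$
and an interval $B_n$ of $I_{u_{p_n}}$, by a bookkeeping that eventually lists
all points and intervals of all the sets $I_{u_{p_m}}$. Choose
$p_{n+1}\le_{F_n}p_n$ such that $(p_{n+1},F_n)$ determines $i_n$ and
$p_{n+1}^\sigma\in D_n$ for all $\sigma\in2^{F_n}$. Obtain $F_{n+1}$ by adding
one new point of $S_{p_{n+1}}\cap B_n$ to $F_n$. Let $q$ be the fusion. Then
$\{p_{n+1}^\sigma:\sigma\in2^{F_n}\}$ is a subset of $D_n$ of size $2^n$ which
is predense below $q$.

If $D_n$ consists of the conditions deciding the $n$-th term of a sequence of
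ordinals, we get the Sacks property. For the sequence $\dot a$ we get (2), by
letting $\varphi(x)(n)$ be the value decided by $p_{n+1}^{x\on F_n}$. For
properness, let $N\prec H(\chi)$ be countable with $P,p_0\in N$, and let the
$D_n$ list the open dense sets in $N$. Every single step can be carried out in
$N$, so $q$ is $(N,P)$-generic.

(3) By causality, restricting a condition $p$ to $I_{u_p\cap\xi}$ gives a
condition $p\on\xi$. Let $p_\xi$ ($\xi<\omega_2$) be conditions. By Fodor's
lemma and CH, $p_\xi\on\xi$ is constant on a stationary set of ordinals $\xi$ of
cofinality $\omega_1$. Take $\xi<\eta$ in this set with
$u_{p_\xi}\subseteq\eta$. On their common support, $p_\xi$ and $p_\eta$ have the
same free coordinates and the same equations, and these equations involve only
the common support. So taking the unions of the supports, of the free sets and
of the equations gives a common extension.
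\end{proof}

\section{The models $M_t$}\label{sec:M}

Let $G$ be $P$-generic over $V$, with generic function $g$. If $A\in V$ is
countable, we regard partial functions from $A$ to $2$ as reals. The domain is
part of the information, so $K\in V[g\on K]$ for every $K\subseteq A$.

\begin{Def}
For $t\in I_j$ we set $M_t=V[g\on(I_j\cap I_{<t})]$.
\end{Def}

We show that the bits in any interval know the past, and that they are not known
to it.

\begin{Lem}\label{lem:code}
Let $B$ be an interval, and let $A\in V$ be a countable set of points of $I$ that
lie below all of $B$. Then $g\on A\in V[g\on B]$.
\end{Lem}

\begin{proof}
Let $A=\{i_k:k\in\omega\}$, and let $p$ be a condition with
$A\cup B\subseteq I_{u_p}$. Pick $s_0<s_1<\cdots$ in $S_p\cap B$. The set
$S=S_p\setminus\{s_k:k\in\omega\}$ is still dense in $I_{u_p}$, since $S_p$
meets each interval of $I_{u_p}$ in an infinite densely ordered set. The value
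$f^p(z)(i_k)$ depends only on finitely many coordinates below $B$, and these are
in $S$. So we can substitute this value for the coordinate $s_k$, simultaneously
for all $k$. The resulting condition forces $\dot g(s_k)=\dot g(i_k)$ for all
$k$.
\end{proof}

\begin{Lem}\label{lem:new}
If $B$ is an interval above $t$, then $g\on B\notin M_t$.
\end{Lem}

\begin{proof}
Let $t\in I_j$ and $y=g\on(I_j\cap I_{<t})$. Recall that $V[y]$ is the union of
the models $L[e,y]$, where $e\in V$ is a set of ordinals. So if the lemma fails,
there are such an $e$, an ordinal $\alpha$ and a $p\in G$ forcing that
$\dot g\on B$ is the $\alpha$-th real in the canonical wellorder of
$L[e,\dot y]$. We may assume $B\subseteq I_{u_p}$. Fix $s\in S_p\cap B$.

For $x\in[p]$ let $\pi(x)$ be the point of $[p]$ that differs from $x$ at $s$,
and agrees with $x$ on $S_p\setminus\{s\}$ and outside $I_{u_p}$. Then $\pi$ is
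an involution of $[p]$ given by a causal map, and $\pi(x)\on s=x\on s$.

Let $r\le p$. For $z\in2^{S_r}$ let $z^*$ be $z$ with the value at $s$ flipped if
$s\in S_r$, and $z^*=z$ otherwise. Applying $\pi$ to restrictions to $I_{u_r}$,
define $f^{r'}(z)=\pi(f^r(z^*))$. By Fact~\ref{facts:basic}(1) we have
$f^{r'}(z)\on S_r=z$. So $r'=(u_r,S_r,f^{r'})$ is a condition, and $[r']$ is the
image of $[r]$ under $\pi$. Hence $r\mapsto r'$ is an automorphism of $P$ below
$p$.

The image of $G$ generates a generic filter that contains $p$ and has generic
function $\pi(g)$. As $t<s$, the functions $g$ and $\pi(g)$ give the same $y$. By
the choice of $p$ they agree on $B$. But they differ at $s$.
\end{proof}

\begin{Cor}\label{cor:M}
\begin{enumerate}
\item If $u\in V$ is a countable subset of $J$ and $t\in I_u$, then
$M_t=V[g\on(I_u\cap I_{<t})]$.
\item If $t<t'$, then $M_t\subsetneq M_{t'}$.
\end{enumerate}
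\end{Cor}

\begin{proof}
For (1), let $t\in I_j$ and apply Lemma~\ref{lem:code} to the interval
$I_j\cap I_{<t}$. This also gives the inclusion in (2). It is proper by
Lemma~\ref{lem:new}, applied to an interval between $t$ and $t'$.
\end{proof}

\section{Stopping rules}\label{sec:stop}

In this section we work in $V$. We fix a nonempty countable $u\subseteq J$ and a
continuous function $\varphi:2^{I_u}\to2^\omega$. All conditions are in $P_u$,
and we regard $[p]$ as a subset of $2^{I_u}$.

\subsection{The canonization theorem}

\begin{Def}
Let $S\subseteq I_u$. A \emph{stopping rule} on $S$ assigns to each $z\in2^S$ an
initial segment $C(z)$ of $S$, such that for each $t\in S$ the truth of
``$t\in C(z)$'' depends only on finitely many $z(s)$, all with $s<t$. We write
$z^C$ for the partial function $z\on C(z)$.
\end{Def}

Both $C(z)=\emptyset$ and $C(z)=S$ are allowed. The map $z\mapsto z^C$ is
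continuous as a map from $2^S$ to $3^S$, where the third value means
``undefined''. A stopping rule remains one in every larger universe.

\begin{Fact}\label{fact:stop}
If $z'$ agrees with $z$ on $C(z)$, then $(z')^C=z^C$.
\end{Fact}

\begin{proof}
By continuity we may assume that $z'$ differs from $z$ on a nonempty finite set.
Let $t$ be its least element. Then $C(z)$ and $C(z')$ have the same elements
$\le t$. Since $t\notin C(z)$, both sets lie below $t$, so they are equal.
\end{proof}

\begin{Thm}\label{thm:canon}(Canonization)
For each $p\in P_u$ there are $q\le p$ in $P_u$ and a stopping rule $C$ on $S_q$
such that for all $z,z'\in2^{S_q}$
\begin{equation}\label{eq:canon}
 \varphi(f^q(z))=\varphi(f^q(z'))\quad\text{iff}\quad z^C=(z')^C.
\end{equation}
\end{Thm}

The proof takes up the rest of the section.

\subsection{Local and spread conditions}

\begin{Def}
Let $t\in I_u$.
\begin{itemize}
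\item $p$ is \emph{$t$-local} if $\varphi(x)=\varphi(y)$ whenever $x,y\in[p]$ and
$x\on t=y\on t$.
\item $p$ is \emph{$t$-spread} if no $q\le p$ in $P_u$ is $t$-local.
\end{itemize}
\end{Def}

The following is immediate from the definition.

\begin{Facts}\label{facts:local}
\begin{itemize}
\item The two properties exclude each other, and both pass to stronger
conditions. The conditions having one of them form an open dense subset of
$P_u$.
\item Let $t<t'$. A $t$-local condition is $t'$-local, and a $t'$-spread
condition is $t$-spread.
\end{itemize}
\end{Facts}

\begin{Lem}\label{lem:sep}(Separation)
Let $F\subseteq S_p$ be finite, let $\sigma,\tau\in2^F$ be different, and let
$t$ be the least point at which they differ. If $p^\sigma$ is $t$-spread, then
there is a $q\le_Fp$ such that $[q^\sigma]$ and $[q^\tau]$ have disjoint images
under $\varphi$.
\end{Lem}

\begin{proof}
There are $x_0,x_1\in[p^\sigma]$ with $x_0\on t=x_1\on t$ and
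$\varphi(x_0)\ne\varphi(x_1)$. Replace $\sigma$ by $\tau$ in $x_0\on S_p$ and
apply $f^p$. This gives a $y\in[p^\tau]$ with $y\on t=x_0\on t$. Choose
$x\in\{x_0,x_1\}$ and $k\in\omega$ such that $\varphi(x)(k)\ne\varphi(y)(k)$. By
continuity there is a finite $E\subseteq S_p\setminus F$ such that
$\varphi(f^p(z))(k)$ depends only on $z\on(E\cup F)$.

For $z\in2^{S_p\setminus E}$ let $w(z)\in 2^{S_p}$ extend $z$ by
\[
 w(z)(e)=\begin{cases}x(e)&\text{if }e<t\text{ or }z(t)=\sigma(t),\\
 y(e)&\text{otherwise}\end{cases}\qquad(e\in E).
\]
This map is causal, and $q=p\circ w$ satisfies $q\le_Fp$. Each point of
$[q^\sigma]$ agrees with $x$ on $E\cup F$. Since $x\on t=y\on t$, each point of
$[q^\tau]$ agrees with $y$ on $E\cup F$. So the images differ at $k$.
\end{proof}

\begin{Def}
Let $F\subseteq S_p$ be finite. The pair $(p,F)$ is \emph{good} if for all
$t\in F$ and $\sigma\in2^F$, either $p^\sigma$ is $t$-spread or
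$p^{\sigma\on t}$ is $t$-local.
\end{Def}

In the second alternative only the coordinates of $F$ below $t$ are fixed. This
is what will make our rule a stopping rule. The pair $(p,\emptyset)$ is always
good. If $(p,F)$ is good and $q\le_Fp$, then $(q,F)$ is good.

\begin{Lem}\label{lem:good}
Let $(p,F)$ be good and $B\subseteq I_u$ an interval. Then there are $q\le_Fp$
and $t\in(S_q\cap B)\setminus F$ such that $(q,F\cup\{t\})$ is good.
\end{Lem}

\begin{proof}
Set $m=2^{|F|}+1$ and pick $t_0<\dots<t_m$ in $B$. By pure decision there is a
$q\le_Fp$ such that $q^\sigma$ is $t_k$-local or $t_k$-spread for all
$\sigma\in2^F$ and $k\le m$. For each $\sigma$ there is at most one $k<m$ such
that $q^\sigma$ is $t_k$-spread and $t_{k+1}$-local. So we can fix a $k<m$ for
which this happens for no $\sigma$. Then every $q^\sigma$ is $t_k$-local or
$t_{k+1}$-spread. Pick $t\in S_q\setminus F$ between $t_k$ and $t_{k+1}$. By
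Facts~\ref{facts:local}, every $q^\sigma$ is $t$-local or $t$-spread.

\smallskip\noindent
{\bf Claim:} If $\sigma\in2^F$ and $q^\sigma$ is $t$-local, then
$q^{\sigma\on t}$ is $t$-local.

If no point of $F$ is above $t$, there is nothing to show. Otherwise let $t'$ be
the least such point, so $\sigma\on t=\sigma\on t'$. The condition $q^\sigma$ is
$t'$-local, hence not $t'$-spread. Since $(q,F)$ is good, $q^{\sigma\on t}$ is
$t'$-local.

Now let $x,y\in[q^{\sigma\on t}]$ with $x\on t=y\on t$. Overwrite the values of
$x\on S_q$ and $y\on S_q$ on $F$ by $\sigma$, and apply $f^q$. We get
$x',y'\in[q^\sigma]$ with $x'\on t'=x\on t'$ and $y'\on t'=y\on t'$. Then
\[
 \varphi(x)=\varphi(x')=\varphi(y')=\varphi(y).
\]
The outer equalities hold because $q^{\sigma\on t}$ is $t'$-local, the middle one
because $q^\sigma$ is $t$-local. This proves the claim.

\smallskip
Let $\tau\in2^{F\cup\{t\}}$ and $\sigma=\tau\on F$. Then $q^\tau\le q^\sigma$ and
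$\tau\on t=\sigma\on t$, so the claim gives the requirement for $t$. The
requirement for $s\in F$ is inherited from $(q,F)$, since also
$q^{\tau\on s}\le q^{\sigma\on s}$.
\end{proof}

\subsection{The fusion}

\begin{proof}[Proof of Theorem~\ref{thm:canon}]
List the points of $I_u$ as $i_n$ and its intervals as $B_n$ ($n\in\omega$). We
construct good pairs $(p_n,F_n)$, starting with $(p,\emptyset)$, such that
\begin{itemize}
\item[(a)] $F_n\subseteq F_{n+1}$ and $p_{n+1}\le_{F_n}p_n$;
\item[(b)] $F_{n+1}$ meets $B_n$, and $(p_{n+1},F_{n+1})$ determines $i_n$;
\item[(c)] if $\sigma,\tau\in2^{F_n}$ first differ at $t$ and $p_n^\sigma$ is
$t$-spread, then $[p_n^\sigma]$ and $[p_n^\tau]$ have disjoint images under
$\varphi$.
\end{itemize}
Given $(p_n,F_n)$, Lemma~\ref{lem:good} for $B_n$ yields a good pair
$(r,F_{n+1})$. We strengthen $r$ finitely often in the sense of $\le_{F_{n+1}}$:
once to determine $i_n$, and once by Lemma~\ref{lem:sep} for each pair
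$\sigma,\tau$ as in (c). This creates no new instances of (c), since by goodness
each $r^\sigma$ is already $t$-local or $t$-spread for every $t\in F_{n+1}$. The
result is $p_{n+1}$.

Let $q$ be the fusion, $S=S_q=\bigcup_nF_n$ and $\Phi=\varphi\circ f^q$. For
$t\in S$, take the least $n$ with $t\in F_n$ and declare
\begin{equation}\label{eq:C}
 t\notin C(z)\quad\text{iff}\quad p_n^{(z\on F_n)\on t}\text{ is $t$-local.}
\end{equation}
This depends on finitely many coordinates below $t$. By goodness, for every $m$
with $t\in F_m$ we have
\begin{equation}\label{eq:spread}
 t\in C(z)\quad\text{iff}\quad p_m^{z\on F_m}\text{ is $t$-spread.}
\end{equation}
So $C(z)$ is an initial segment of $S$, by Facts~\ref{facts:local}. Hence $C$ is
a stopping rule. It remains to check~\eqref{eq:canon}.

Assume $z^C=(z')^C$. Let $z_m$ agree with $z'$ on $F_m$ and with $z$ elsewhere.
If $z_m\ne z$, let $t$ be the least point at which they differ. Then
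$t\notin C(z)$. The points $f^q(z)$ and $f^q(z_m)$ agree below $t$, and both
belong to the $t$-local condition in~\eqref{eq:C}. So $\Phi(z_m)=\Phi(z)$ for all
$m$. As $z_m$ converges to $z'$, we get $\Phi(z')=\Phi(z)$.

Assume $z^C\ne(z')^C$. By Fact~\ref{fact:stop}, $z$ and $z'$ differ at some
$s\in C(z)$. Take $m$ with $s\in F_m$, and let $t$ be the least point of $F_m$ at
which they differ. Then $t\le s$, so $t\in C(z)$. By~\eqref{eq:spread} and (c),
$\Phi(z)\ne\Phi(z')$.
\end{proof}

\section{The degrees in the extension}\label{sec:deg}

We return to $V[G]$. The \emph{$V$-degrees} are the models $V[a]$ for reals
$a\in V[G]$, ordered by inclusion. For $V=L$ this is the order of the
$c$-degrees.

\begin{Lem}\label{lem:normal}
Let $a_0,a_1\in V[G]$ be reals. There are a countable $u\subseteq J$ in $V$ and
initial segments $K_0,K_1$ of $I_u$ in $V[G]$ such that for $l<2$
\begin{enumerate}
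\item $V[a_l]=V[g\on K_l]$, and
\item $V[a_l]\subseteq M_t$ for every $t\in I_u\setminus K_l$.
\end{enumerate}
\end{Lem}

\begin{proof}
Below any condition there is one, with nonempty support $u$ say, that reads
names for both reals by continuous functions $\varphi_0,\varphi_1$ on $2^{I_u}$.
We can strengthen it twice within $P_u$ by Theorem~\ref{thm:canon}. So by
genericity there is one $u$ such that for each $l$ we have a $q\in G\cap P_u$ and
a stopping rule $C$ satisfying~\eqref{eq:canon} for $\varphi_l$, and
$a_l=\varphi_l(g\on I_u)$.

Fix $l$, and set $\Phi=\varphi_l\circ f^q$ and $z=g\on S_q$. Then
$g\on I_u=f^q(z)$ and $a_l=\Phi(z)$. The statement that~\eqref{eq:canon} holds
for all pairs is $\mathbf\Pi^1_1$, so it is true in $V[G]$. By
$\mathbf\Sigma^1_1$-absoluteness, $V[a_l]$ contains some $z'$ with
$\Phi(z')=a_l$, and therefore it contains $(z')^C=z^C$. In the same way $V[z^C]$
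contains some $z'$ with $(z')^C=z^C$, and therefore it contains
$\Phi(z')=a_l$. So $V[a_l]=V[z^C]$.

Let $K_l$ be the downward closure of $C(z)$ in $I_u$. Then $z^C$ is the
restriction of $g\on K_l$ to $S_q$. Conversely, by causality we get $g\on K_l$ by
extending $z^C$ with zeros, applying $f^q$ and restricting to $K_l$. This
proves~(1).

If $t\in I_u\setminus K_l$, then $C(z)$ lies below $t$. Let $z'$ be $z\on t$
extended by zeros. Then $z'\in M_t$ by Corollary~\ref{cor:M}(1), and
$(z')^C=z^C$ by Fact~\ref{fact:stop}. This proves~(2).
\end{proof}

\begin{Thm}\label{thm:main}
In $V[G]$ the $V$-degrees are linearly ordered. If $V[a_0]\subsetneq V[a_1]$,
then there is a $t\in I$ with $V[a_0]\subsetneq M_t\subsetneq V[a_1]$. In
particular the order is dense.
\end{Thm}

\begin{proof}
Let $a_0,a_1$ be any two reals, and take $u,K_0,K_1$ as in
Lemma~\ref{lem:normal}. By symmetry we may assume $K_0\subseteq K_1$.

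If $K_1\setminus K_0$ is finite, then $V[g\on K_0]=V[g\on K_1]$, so the two
degrees are equal. Otherwise $K_1\setminus K_0$ contains three points
$t_0<t_1<t_2$. By Lemma~\ref{lem:normal} and Corollary~\ref{cor:M},
\[
 V[a_0]\subseteq M_{t_0}\subsetneq M_{t_1}\subsetneq M_{t_2}
 \subseteq V[g\on K_1]=V[a_1].
\]
Finally, $M_{t_1}$ is by definition generated over $V$ by a real.
\end{proof}

If $J$ is a single point, we identify $I$ with $Q$. For a real $r\in[0,1]$ of
$V[G]$ we then write $g\on r$ for $g\on(Q\cap(0,r))$.

\begin{Cor}\label{cor:interval}
Let $J$ be a single point. In $V[G]$, set
\[
 D=\{r\in[0,1]:\ r\in M_t\text{ for all }t\in Q\text{ with }t>r\}.
\]
Then $D\supseteq[0,1]\cap V$, and $r\mapsto V[g\on r]$ is an isomorphism from $D$
onto the $V$-degrees.
\end{Cor}

\begin{proof}
The inclusion is trivial. Let $r<r'$ be in $D$, and pick rationals
$r<t<t'<r'$. Since $r\in M_t$, we have
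$V[g\on r]\subseteq M_t\subsetneq M_{t'}\subseteq V[g\on r']$. So the map is
strictly increasing.

Given a real $a$, take $K$ as in Lemma~\ref{lem:normal} and let $r=\sup K$ (with
$\sup\emptyset=0$). Then $K$ differs from $Q\cap(0,r)$ by at most one point, so
$V[a]=V[g\on r]$. In particular $r\in V[a]$, and so $r\in D$ by
Lemma~\ref{lem:normal}(2).
\end{proof}

The set $D$ also has points outside $V$. For example, it contains all reals of
$M_{1/4}$ that lie in $[1/2,1]$.

\begin{proof}[Proof of the theorem in the introduction]
Let $V=L$. In both cases $P$ is proper and has the Sacks property by
Theorem~\ref{thm:proper}.

(1) Let $J$ be a single point. Then $P$ has size $\aleph_1$, so it preserves all
cardinals. Every real of the extension is the image of $g$ under a continuous
function coded in $L$, so CH holds. Now apply Corollary~\ref{cor:interval}.

(2) Let $J=\omega_2$. Cardinals are preserved by Theorem~\ref{thm:proper}. Every
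real of the extension has the form $\varphi(g\on I_u)$ with $u$ and $\varphi$ in
$L$, and there are $\aleph_2$ such pairs. There are $\aleph_2$ different models
$M_t$, so $2^{\aleph_0}=\aleph_2$. Each countable $u$ is bounded in $\omega_2$,
so each real is in some $M_t$, and there is no last degree. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\section{Gaps}\label{sec:gap}

The set $D$ of Corollary~\ref{cor:interval} is not all of $[0,1]$: it omits every
$r<1$ with $V[r]=V[g]$. No other construction can avoid such gaps. (Compare
Notaro's theorem~\cite[Theorem~4]{No} that $\mathcal P(\omega)$ is not
isomorphic to an ideal of the $c$-degrees.)

\begin{Lem}(ZFC)
Let $a<_cb$, and assume that the $c$-degrees between $a$ and $b$ form a dense
linear order. Then this order is not Dedekind complete. In particular, it is not
isomorphic to $[0,1]$.
\end{Lem}

\begin{proof}
Pick a real $e$ with $a<_ce<_cb$. All reals $\le_ce$ belong to $L[e]$, and
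$\le_c$ is absolute for $L[e]$. So by density $L[e]$ contains a sequence
$(d_t)_{t\in Q}$ of reals between $a$ and $e$ such that $t<t'$ implies
$d_t<_cd_{t'}$. Pick $r\in(0,1)$ with $L[r]=L[b]$. Then $r\notin L[e]$; in
particular $r$ is irrational.

Suppose that the degrees of the $d_t$ with $t<r$ have a supremum, represented by
$d$. Then $d<_cd_t$ for all $t>r$. So $d\in L[e]$, and
$r=\sup\{t\in Q:d_t\le_cd\}$ belongs to $L[e]$, a contradiction.
\end{proof}

\begin{uRem}
Our orders are defined in the extension and have points at nonconstructible
cuts. We do not know whether the $c$-degrees can be isomorphic to an infinite
dense linear order that belongs to $L$, for instance to $[0,1]\cap L$. Also,
Theorem~\ref{thm:main} concerns degrees of reals only. It makes no claim about
intermediate models that are not generated by a real.
\end{uRem}

\begin{thebibliography}{99}

\bibitem{AS} U.~Abraham and R.~A. Shore, \emph{The degrees of constructibility
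of Cohen reals}, Proc. London Math. Soc. (3) \textbf{53} (1986), 193--208.

\bibitem{Ad} Z.~Adamowicz, \emph{Constructible semi-lattices of degrees of
constructibility}, Set Theory and Hierarchy Theory V, Lecture Notes in Math.,
vol.~619, Springer, 1977, pp.~1--43.

\bibitem{BL} J.~E. Baumgartner and R.~Laver, \emph{Iterated perfect-set
forcing}, Ann. Math. Logic \textbf{17} (1979), 271--288.

\bibitem{Gr} M.~Groszek, \emph{$\omega_1^*$ as an initial segment of the
$c$-degrees}, J. Symbolic Logic \textbf{59} (1994), 956--976.

\bibitem{GS} M.~Groszek and R.~A. Shore, \emph{Initial segments of the degrees
of constructibility}, Israel J. Math. \textbf{63} (1988), 149--177.

\bibitem{Hu} D.~F. Hugill, \emph{Initial segments of Turing degrees}, Proc.
London Math. Soc. (3) \textbf{19} (1969), 1--16.

\bibitem{Ka} V.~Kanovei, \emph{On non-wellfounded iterations of the perfect set
forcing}, J. Symbolic Logic \textbf{64} (1999), 551--574.

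\bibitem{KS2} J.~Kellner and S.~Shelah, \emph{A Sacks real out of nowhere},
J. Symbolic Logic \textbf{75} (2010), 51--76.

\bibitem{KS} J.~Kellner and S.~Shelah, \emph{Saccharinity}, J. Symbolic Logic
\textbf{76} (2011), 1153--1183.

\bibitem{KHS} B.~Kjos-Hanssen and R.~A. Shore, \emph{Lattice initial segments of
the hyperdegrees}, J. Symbolic Logic \textbf{75} (2010), 103--130.

\bibitem{Lu} R.~S. Lubarsky, \emph{Lattices of $c$-degrees}, Ann. Pure Appl.
Logic \textbf{36} (1987), 115--118.

\bibitem{No} L.~Notaro, \emph{Constructibility real degrees in the side-by-side
Sacks model}, arXiv:2504.04902, 2025.

\bibitem{Sacks} G.~E. Sacks, \emph{Forcing with perfect closed sets}, Axiomatic
Set Theory, Proc. Sympos. Pure Math., vol.~13, part~I, Amer. Math. Soc., 1971,
pp.~331--355.

\bibitem{Shore} R.~A. Shore, \emph{Degrees of constructibility}, Set Theory of
the Continuum, Math. Sci. Res. Inst. Publ., vol.~26, Springer, 1992,
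pp.~123--135.

\end{thebibliography}

\end{document}
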